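\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exact Decay for the Viscous Camassa-Holm Equations]{On the Exact Decay of Solutions to the Viscous Camassa-Holm Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier-Stokes-alpha, Camassa-Holm, decay, asymptotic equivalence}
\subjclass[2020]{35B40; 35Q35}

\begin{abstract}
We show that every nonzero solution of the viscous Camassa-Holm equations in $\R^n$, $n=2,3,4$, with data only in $L^2$, is asymptotic to a solution of the heat equation. The relative error tends to zero for all space and time derivatives, whatever the decay of the solution, and we bound it at a rate which cannot be improved in general. Conversely, every heat flow is asymptotic in $L^2$ to a solution. This determines all possible decay laws for $\|v(t)\|_2^2$: up to asymptotic equivalence they are the Laplace transforms of nonnegative integrable functions. The results extend to regular solutions in any dimension $n\geq2$ and to the Navier-Stokes equations.
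\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the viscous Camassa-Holm system (VCHE) in $\R^n$,
\begin{align}\label{VCHE}
v_t+u\cdot\nabla v+v\cdot\nabla u^T+\nabla\pi&=\nu\Delta v,\\
u-\alpha^2\Delta u&=v,\notag\\
\nabla\cdot v&=0,\notag
\end{align}
where $(v\cdot\nabla u^T)_i=\sum_jv_j\partial_iu_j$. It is also known as the Navier-Stokes-$\alpha$ model; see \cite{HMR}, \cite{FHT} for its origin and its use in turbulence. We allow $\alpha=0$, which gives the Navier-Stokes equations (NSE). We take $\nu=1$, as one may after writing $v(x,t)=\nu\tilde v(x,\nu t)$.

For $\alpha>0$ and $n=2,3,4$, Bjorland and Schonbek \cite{BS} constructed global solutions with data in $L^2$ and showed that they decay, with no uniform rate. Their main decay result, \cite[Theorem 6.10]{BS}, is
\begin{equation}\label{BSrate}
\|\partial_t^p\nabla^mv(t)\|_2^2\leq C(1+t)^{-2p-m-n/2},\qquad m+2p\leq K,
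\end{equation}
for data in $H^K_\sigma\cap L^1$. Anh and Trang \cite{AT} replaced $n/2$ by $\min(n/2+r^*,n/2+1)$, where $r^*$ is the decay character of the data, and gave lower bounds in the range governed by the linear part. Expansions in the plane for localized vorticity are in \cite{Bj}, and fractional dissipation is treated in \cite{GHM}.

More is known for the NSE. Wiegner's theorem \cite{Wi} and its converse \cite{Sk14}, \cite{Br16}, \cite{BPZ} compare the solution with $e^{t\Delta}v_0$, and \cite{BPP} extends Wiegner's theorem to a class of non-algebraic rates. This comparison generally breaks down at the energy decay $t^{-n/2-1}$, where the nonlinear term enters the leading profile \cite{MS}, \cite{FM}. Faster algebraic decay has been obtained for localized flows through symmetries \cite{Br04} or invariant manifolds \cite{GW1}, \cite{GW2}, and through external forcing \cite{BP}. Exponential decay is classical for certain planar flows with radial vorticity. For arbitrary data Skal\'ak \cite{Sk09} proved that the energy concentrates in frequency.

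We remove the restrictions on the data and on the rate by letting the heat flow start from different data. Given a nonzero solution, an integer $K$ and $0<\theta<1$, we find $h=e^{t\Delta}v_+$ with
\begin{equation}\label{intro}
\|\partial_t^p\nabla^m(v-h)(t)\|_2\leq C\,t^{-(n-2)/4}\|v(\theta t)\|_2\,\|\partial_t^p\nabla^mh(t)\|_2
\end{equation}
for $m+2p\leq K$ and large $t$. Since $\|v(t)\|_2\to0$, this gives the exact asymptotic size of each derivative, whether the decay is logarithmic, algebraic, exponential or irregular. We also prove a converse. To our knowledge both statements are new for the NSE as well. The field $v_+$ is not unique. For $n\geq5$ regularity is a hypothesis, and we make no claim about rapid decay in space.

The closest precedent is the theorem of Foias and Saut \cite{FS} that on a bounded domain each nonzero regular solution of the NSE is asymptotic to one decaying Stokes eigenmode. From that work and \cite{BT} we take the differential inequality for Dirichlet quotients. Integrating some modes forward in time and the others backward from infinity is the method of Lyapunov, Perron and Levinson \cite{Lev}. In $\R^n$ there are no eigenmodes and no spectral gap, so we let the dividing frequency move with the Dirichlet quotient. To treat all derivatives together we use weights modeled on Tao's frequency envelopes \cite{Tao}.

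Sections two and three fix notation and the form of the nonlinearity. Section four describes the class of solutions and its basic estimates, which are proved in the appendix. The main result, Theorem \ref{main}, is in section five. Section six contains the converse and the list of possible decay laws. In section seven we turn to algebraic decay, compute the exact constants, strengthen \eqref{BSrate}, and show that \eqref{intro} is sharp.

\section{Notation}

We write $\|\cdot\|_q$ for the $L^q(\R^n)$ norm, $L^2_\sigma$ and $H^k_\sigma$ for spaces of real divergence free fields, and $\PP$ for the Leray projector. The Fourier transform $\hat f$ is unitary, and $\|\nabla^kf\|_2=\||\xi|^k\hat f\|_2$. A \emph{heat flow} is a function $e^{t\Delta}a$ with $a\in L^2_\sigma$. The relation $f_1\sim f_2$ means $f_1/f_2\to1$ as $t\to\infty$. For a solution $v$ and real $k\geq0$ we put
\[
g_k(t)=\||\xi|^k\hat v(t)\|_2,\qquad g=g_0,\qquad b(t)=\|\hat v(t)\|_1 .
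\]
Constants may depend on the solution and on the fixed parameters, but never on time, on the weight $\omega$ or on the index $j$ used below.

\section{Preliminaries}

Let $J=(1-\alpha^2\Delta)^{-1}$, so that $u=Jv$. The identity
\[
\sum_jv_j\partial_iu_j=\tfrac12\partial_i\big(|u|^2+\alpha^2|\nabla u|^2\big)-\alpha^2\sum_k\partial_k(\partial_iu\cdot\partial_ku)
\]
puts the VCHE in the form
\begin{equation}\label{eq}
v_t=\Delta v+N,\qquad N=B(v,v),\qquad B(v,w)=-\PP\dv S(v,w),
\end{equation}
where $S_{ik}(v,w)=v_i(Jw)_k-\alpha^2\partial_iJv\cdot\partial_kJw$ and the divergence acts on $k$. The symbols of $J$ and $\alpha\nabla J$ are bounded by $1$. Hence $B$ is a bilinear Fourier multiplier whose symbol is bounded by $C|\xi|$, and
\begin{equation}\label{bil}
|\widehat{B(v,w)}|\leq C|\xi|\,(|\hat v|*|\hat w|),\qquad \|S(v,w)\|_1\leq C\|v\|_2\|w\|_2 .
\end{equation}
Since $\int(u\cdot\nabla v+v\cdot\nabla u^T)\cdot u=\int u\cdot\nabla(u\cdot v)=0$, smooth solutions satisfy
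\begin{equation}\label{energy}
\tfrac12\tfrac{d}{dt}\big(\|u\|_2^2+\alpha^2\|\nabla u\|_2^2\big)+\|\nabla u\|_2^2+\alpha^2\|\Delta u\|_2^2=0 .
\end{equation}

A positive radial function $\omega$ on $\R^n\setminus\{0\}$, bounded near $0$, will be called \emph{$M$-admissible} if $|\xi|\omega$ is nondecreasing and $|\xi|^{-M}\omega$ is nonincreasing in $|\xi|$. We will use $|\xi|^k$ with $0\leq k\leq M$, and
\[
\omega_j(\xi)=\min\big(|2^{-j}\xi|^M,\,|2^{-j}\xi|^{-1}\big),\qquad j\in\mathbb Z .
\]

\begin{Lemma}\label{weight}
If $\omega$ is $M$-admissible, then $\|\omega\hat N\|_2\leq C(n,M)\,b\,\||\xi|\omega\hat v\|_2$.
\end{Lemma}
\begin{proof}
The function $\varpi=|\xi|\omega$ is nondecreasing and $\varpi(2\xi)\leq2^{M+1}\varpi(\xi)$. Therefore $\varpi(\xi)\leq2^{M+1}(\varpi(\eta)+\varpi(\xi-\eta))$. Insert this in \eqref{bil} and use Young's inequality.
\end{proof}

We record three elementary facts. Splitting the integral at a suitable radius gives
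\begin{equation}\label{interp}
b\leq C\,g^{1-n/(2M)}g_M^{n/(2M)},\qquad M>n/2 .
\end{equation}
For $0\neq a\in L^2_\sigma$, the function $\log\|e^{t\Delta}a\|_2$ is convex by H\"older's inequality. Finally, for every $k\geq0$,
\begin{equation}\label{bottom}
\lim_{t\to\infty}t^{-1}\log\|\nabla^ke^{t\Delta}a\|_2=-\lambda(a),\qquad\lambda(a)=\min\{|\xi|^2:\xi\in\supp\hat a\}.
\end{equation}

\section{Regular Solutions of the VCHE}

\begin{Definition}\label{regular}
Let $n\geq2$ and $\alpha\geq0$. A solution of \eqref{eq} is \emph{regular} on $[t_0,\infty)$, $t_0\geq0$, if it is bounded and continuous from $[t_0,\infty)$ to $H^k_\sigma$ for every $k$. It is \emph{nonzero} if $v(t_0)\neq0$.
\end{Definition}

By the equation, such a solution is smooth in time with values in each $H^k$. In the setting of \cite{BS} regularity is automatic, because of the following result.

\begin{Theorem}[{\cite[Theorem 4.2]{BS}}]\label{exist}
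Let $\alpha>0$, $n=2,3,4$ and $v_0\in H^M_\sigma(\R^n)$, $M\geq0$. The VCHE have a unique global weak solution with data $v_0$. For $m+2p\leq M$ and all $t\geq0$ it satisfies
\[
\|\partial_t^p\nabla^mv(t)\|_2^2+\int_0^t\|\partial_t^p\nabla^{m+1}v\|_2^2\,ds\leq C(\|v_0\|_{H^M}).
\]
\end{Theorem}

Here $v(t)\in H^{M+1}$ for almost every $t$. Restarting repeatedly at such times shows that the solution with data $v_0\in L^2_\sigma$ is regular on $[t_0,\infty)$ for every $t_0>0$. It is continuous in $L^2$ at $t=0$, so it is nonzero for small $t_0$ if $v_0\neq0$. Definition \ref{regular} also covers Leray's solutions of the NSE in dimensions two and three for large $t_0$, and small smooth solutions in any dimension.

The next two lemmas are of a familiar type and are proved in the appendix. For the planar NSE, square integrability in time of the $L^\infty$ norm goes back to \cite{CL}.

\begin{Lemma}\label{basic}
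Let $v$ be regular on $[t_0,\infty)$. Then $b\in L^2(t_0,\infty)$, $g(t)\to0$, and
\begin{equation}\label{smooth}
g_k(t)\leq C(t-s)^{-k/2}g(s),\qquad t_0\leq s<t,\quad k\geq0 .
\end{equation}
For $0<\theta<1$ and large $t$,
\begin{equation}\label{tail}
t^{1/2}b(t)+\|b\|_{L^2(t,\infty)}+g_{(n-2)/2}(t)\leq Ct^{-(n-2)/4}g(\theta t).
\end{equation}
\end{Lemma}

\begin{Lemma}\label{time}
Let $v$ be regular on $[t_0,\infty)$. For all integers $m,p\geq0$,
\[
\|\nabla^m(\partial_t^pv-\Delta^pv)\|_2\leq C\,g_{(n-2)/2}\;g_{m+2p}.
\]
\end{Lemma}

\section{Large Time Behavior of the VCHE: Comparison with the Heat Flow}

Throughout this section $v$ is a nonzero regular solution and $M\geq n$ is an integer. For an $M$-admissible weight define
\[
G_\omega(t)=\|\omega\hat v(t)\|_2,\qquad \Lambda_\omega(t)=\frac{\||\xi|\omega\hat v(t)\|_2^2}{G_\omega(t)^2},\qquad\Lambda^*=\frac{g_{M+1}^2}{g_M^2}.
\]
The functions $|\xi|^2$ and $|\xi|^{2M}\omega^{-2}$ are both nondecreasing in $|\xi|$. Chebyshev's integral inequality for the measure $\omega^2|\hat v|^2d\xi$ therefore gives
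\begin{equation}\label{cheb}
\Lambda_\omega\leq\Lambda^*.
\end{equation}

The plan is to show that $\log G_\omega$ is nearly convex, with slope close to $-\Lambda_\omega$. The part of $N(s)$ lying below a frequency determined by $\Lambda_\omega(s)$ will be absorbed into the data of the heat flow. The remaining part decays faster than the solution.

\begin{Lemma}\label{dirichlet}
The solution does not vanish at any $t\geq t_0$. For $0<\delta\leq1/4$ there is $T_\delta$ such that, for every $M$-admissible $\omega$ and $T_\delta\leq s\leq t$,
\begin{align}
\Lambda_\omega(t)&\leq(1+\delta)\Lambda_\omega(s),\label{D1}\\
G_\omega(t)&\leq2G_\omega(s)\exp\Big(-(1-\delta)\int_s^t\Lambda_\omega\,d\tau\Big),\label{D2}\\
G_\omega(s)&\leq2G_\omega(t)\exp\big((1+\delta)(t-s)\Lambda_\omega(s)\big).\label{D3}
\end{align}
\end{Lemma}
\begin{proof}
Drop the subscript $\omega$ and put $y=\omega\hat v$, $f=\omega\hat N$. Then $y_t+|\xi|^2y=f$, and Lemma \ref{weight} reads
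\begin{equation}\label{fbound}
\|f\|_2\leq Cb\Lambda^{1/2}G .
\end{equation}
As long as $v\neq0$, differentiation gives
\[
\tfrac12G^2\Lambda'=-\|(|\xi|^2-\Lambda)y\|_2^2+\operatorname{Re}\langle f,(|\xi|^2-\Lambda)y\rangle\leq\tfrac14\|f\|_2^2
\]
and $GG'=-\Lambda G^2+\operatorname{Re}\langle f,y\rangle$. Hence
\[
\Lambda'\leq Cb^2\Lambda,\qquad|(\log G)'+\Lambda|\leq Cb\Lambda^{1/2}\leq\tfrac\delta3\Lambda+C\delta^{-1}b^2 .
\]
Since $b\in L^2$, the quotient $\Lambda$ stays bounded and $G$ cannot reach zero in finite time. Choose $T_\delta$ so that $\int_{T_\delta}^\infty b^2$ is small enough to give $\Lambda(t)\leq(1+\delta/3)\Lambda(s)$ and $C\delta^{-1}\int_s^tb^2\leq\log2$. This choice does not depend on $\omega$. Integrate the second inequality and use $(1+\delta/3)^2\leq1+\delta$.
\end{proof}

The losses of size $\delta$ in these bounds will be paid for by the next lemma.

\begin{Lemma}\label{margin}
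For $0<\theta<1$ there is $c>0$ such that, for large $s$,
\[
b(s)\leq Cs^{-n/4}g(\theta s)\,e^{-cs\Lambda^*(s)} .
\]
\end{Lemma}
\begin{proof}
Let $\theta_1=(1+\theta)/2$. Apply \eqref{D1} and \eqref{D2} with $\omega=|\xi|^M$ and $\delta=1/4$, and then \eqref{smooth}:
\[
g_M(s)\leq2g_M(\theta_1s)e^{-(1-\theta)s\Lambda^*(s)/4}\leq Cs^{-M/2}g(\theta s)e^{-(1-\theta)s\Lambda^*(s)/4}.
\]
Insert this and $g(s)\leq Cg(\theta s)$ in \eqref{interp}.
\end{proof}

\begin{Lemma}\label{key}
Let $0<\theta<1$. There are $T$ and $C$ with the following property. For every $M$-admissible $\omega$ there is a positive continuous function $\mu_\omega$ on $[T,\infty)$ such that
\[
\int_T^\infty e^{(s-t)\mu_\omega(s)}\|\omega\hat N(s)\|_2\,ds\leq Ct^{-(n-2)/4}g(\theta^2t)\,G_\omega(t),\qquad t\geq T .
\]
\end{Lemma}
\begin{proof}
With $c$ from Lemma \ref{margin}, fix $\delta\leq1/4$ such that $4\delta\leq c$ and $(1+\delta)\theta\leq1-3\delta$. Take $T\geq1$ so large that $\theta^2T\geq T_\delta$ and that Lemma \ref{margin} and \eqref{tail} hold from $T$ on. Write $G=G_\omega$, $\Lambda=\Lambda_\omega$ and
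\[
\gamma(s)=g(\theta s),\qquad\ell(s)=\theta\,g_1(\theta s)^2/g(\theta s)^2 .
\]
By Lemma \ref{dirichlet} with the weight $1$, the pair $(\gamma,\ell)$ satisfies \eqref{D1}--\eqref{D3} on $[T,\infty)$, as does $(G,\Lambda)$. Define
\[
\mu_\omega(s)=(1+\delta)\Lambda(s)+(1-3\delta)\ell(s)+1/s .
\]
By \eqref{fbound} it suffices to show that
\[
Q(s)=e^{(s-t)\mu_\omega(s)}\,b(s)\Lambda(s)^{1/2}\,G(s)/G(t)
\]
has integral at most $Ct^{-(n-2)/4}\gamma(\theta t)$ over $[T,\infty)$. Lemma \ref{margin} and \eqref{cheb} give
\begin{equation}\label{bm}
b(s)\leq Cs^{-n/4}\gamma(s)e^{-cs\Lambda(s)} .
\end{equation}

\emph{The range $T\leq s\leq t$.} By \eqref{bm} we have $b\Lambda^{1/2}\leq Cs^{-(n+2)/4}\gamma$. With \eqref{D3} this yields
\[
Q(s)\leq Cs^{-(n+2)/4}e^{-t/s}\,\gamma(s)e^{-(1-3\delta)(t-s)\ell(s)} .
\]
We claim that $\gamma(s)e^{-(1-3\delta)(t-s)\ell(s)}\leq C\gamma(\theta t)$. For $s\geq\theta t$ this follows from \eqref{smooth} with $k=0$. For $s<\theta t$ it follows from \eqref{D3} for $\gamma$, because
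\[
(1+\delta)(\theta t-s)\leq(1+\delta)\theta(t-s)\leq(1-3\delta)(t-s).
\]
Since $\int_0^ts^{-(n+2)/4}e^{-t/s}ds=Ct^{-(n-2)/4}$, this range contributes the required amount.

\emph{The range $s>t$.} Put $I(s)=\int_t^s\Lambda$ and $\tilde I(s)=\int_t^s\ell$. By \eqref{D1} and \eqref{D2},
\begin{align*}
(s-t)\Lambda(s)&\leq(1+\delta)I,& G(s)&\leq2G(t)e^{-(1-\delta)I},\\
(s-t)\ell(s)&\leq(1+\delta)\tilde I,&\gamma(s)&\leq2\gamma(t)e^{-(1-\delta)\tilde I}.
\end{align*}
On the set where $s(\Lambda+\ell)<1$ we have $(s-t)\mu_\omega\leq3$, so $Q\leq Cb\Lambda^{1/2}e^{-(1-\delta)I}$. By the Cauchy-Schwarz inequality, $I'=\Lambda$ and \eqref{tail}, this set contributes at most
\[
C\|b\|_{L^2(t,\infty)}\Big(\int_t^\infty\Lambda e^{-2(1-\delta)I}ds\Big)^{1/2}\leq Ct^{-(n-2)/4}\gamma(t).
\]
On the complementary set we use $(1-3\delta)(1+\delta)\leq1-2\delta$ to get
\begin{align*}
(1+\delta)(s-t)\Lambda(s)-(1-\delta)I&\leq4\delta s\Lambda(s)-\delta I,\\
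(1-3\delta)(s-t)\ell(s)-(1-\delta)\tilde I&\leq-\delta\tilde I .
\end{align*}
The factor $e^{4\delta s\Lambda}$ is absorbed by the exponential in \eqref{bm}. On this set also $s^{-1/2}\Lambda^{1/2}\leq\Lambda+\ell$. Thus
\[
Q\leq C\gamma(t)s^{-n/4}\Lambda^{1/2}e^{-\delta(I+\tilde I)}\leq C\gamma(t)\,t^{-(n-2)/4}(\Lambda+\ell)e^{-\delta(I+\tilde I)} .
\]
The integral of $(\Lambda+\ell)e^{-\delta(I+\tilde I)}$ over $(t,\infty)$ is at most $1/\delta$, and $\gamma(t)\leq C\gamma(\theta t)$. This completes the estimate.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{main}
Let $n\geq2$, $\alpha\geq0$, and let $v$ be a nonzero regular solution of the VCHE. In particular, $v$ may be the solution of Theorem \ref{exist} with any data $0\neq v_0\in L^2_\sigma$. For every integer $K\geq0$ and every $0<\theta<1$ there is $0\neq v_+\in L^2_\sigma$, with $\hat v_+$ compactly supported, such that $h=e^{t\Delta}v_+$ satisfies
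\begin{equation}\label{mainest}
\|\partial_t^p\nabla^m(v-h)(t)\|_2\leq C\,t^{-(n-2)/4}\|v(\theta t)\|_2\,\|\partial_t^p\nabla^mh(t)\|_2
\end{equation}
for all $m+2p\leq K$ and all large $t$. Moreover, $\|v(\theta t)\|_2\leq C\|v(t)\|_2^\theta\to0$.
\end{Theorem}
\begin{proof}
Let $M=\max(n,K+1)$ and $r(t)=t^{-(n-2)/4}g(\theta t)$. Apply Lemma \ref{key}, with $\sqrt\theta$ in place of $\theta$, to the weights $\omega_j$, and write $\mu_j=\mu_{\omega_j}$. On the shell $A_j=\{2^j\leq|\xi|<2^{j+1}\}$ define, for $t\geq T$,
\begin{equation}\label{defh}
\hat h(t)=e^{-(t-T)|\xi|^2}\hat v(T)+\int_T^\infty e^{(s-t)|\xi|^2}\mathbf 1_{\{|\xi|^2\leq\mu_j(s)\}}\hat N(s)\,ds .
\end{equation}
Since $\omega_j\geq1/2$ on $A_j$, Lemma \ref{key} with $t=T$ shows that the integral converges in $L^2(A_j)$. Clearly $\hat h(t)=e^{-(t-T)|\xi|^2}\hat h(T)$. By Duhamel's formula, on $A_j$,
\[
\hat v(t)-\hat h(t)=\int_T^te^{(s-t)|\xi|^2}\mathbf 1_{\{|\xi|^2>\mu_j(s)\}}\hat N\,ds-\int_t^\infty e^{(s-t)|\xi|^2}\mathbf 1_{\{|\xi|^2\leq\mu_j(s)\}}\hat N\,ds .
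\]
In both integrals $(s-t)|\xi|^2\leq(s-t)\mu_j(s)$. Lemma \ref{key} therefore gives
\[
\|\hat v(t)-\hat h(t)\|_{L^2(A_j)}\leq Cr(t)\|\omega_j\hat v(t)\|_2,
\]
uniformly in $j$. For $0\leq k\leq M-1$, summing two geometric series shows that $\sum_j2^{2jk}\omega_j(\xi)^2\leq C|\xi|^{2k}$. Square the last estimate, multiply by $2^{2jk}$ and sum over $j$:
\begin{equation}\label{space}
\|\nabla^k(v-h)(t)\|_2\leq Cr(t)g_k(t),\qquad0\leq k\leq K,\quad t\geq T .
\end{equation}
In particular $h(T)\in H^K$. It is real and divergence free, because all the cutoffs are radial.

By \eqref{D3} there is $R$ such that $r(t)g_k(t)\geq C^{-1}e^{-Rt}$ for $k\leq K$ and $t\geq T$. Deleting the frequencies $|\xi|^2>R$ changes $h(t)$ by $O(e^{-Rt})$ in $H^K$, so \eqref{space} is preserved. After this deletion $h=e^{t\Delta}v_+$, where $\hat v_+=e^{T|\xi|^2}\hat h(T)$ has compact support.

Since $r(t)\to0$, \eqref{space} implies $g_k\sim\|\nabla^kh\|_2$ for $k\leq K$, and so $v_+\neq0$. For time derivatives write
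\begin{equation}\label{split}
\partial_t^p(v-h)=\Delta^p(v-h)+(\partial_t^pv-\Delta^pv).
\end{equation}
By \eqref{space}, Lemma \ref{time} and \eqref{tail}, the left side of \eqref{mainest} is at most $Crg_{m+2p}$. This proves \eqref{mainest}, as $\|\partial_t^p\nabla^mh\|_2=\|\nabla^{m+2p}h\|_2$. The last assertion follows from $g\sim\|h\|_2$ and the convexity of $\log\|h\|_2$.
\end{proof}

If no rate is required, one heat flow serves for all orders.

\begin{Corollary}\label{all}
For every nonzero regular solution there is a heat flow $h\neq0$ such that
\[
\lim_{t\to\infty}\frac{\|\partial_t^p\nabla^m(v-h)(t)\|_2}{\|\partial_t^p\nabla^mh(t)\|_2}=0\qquad\text{for all }m,p\geq0 .
\]
\end{Corollary}
\begin{proof}
Let $h^K$ be given by Theorem \ref{main} with $\theta=1/2$, and put $d_K=h^{K+1}-h^K$. Since $\|h^K\|_2\sim g$, the number $\lambda_*=\lambda(h^K(0))$ in \eqref{bottom} does not depend on $K$. Let $P_\rho$ be the projection onto the frequencies $|\xi|^2\leq\rho$.

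For $k\leq K$ we have $\|\nabla^kd_K\|_2=o(g_k)$ as $t\to\infty$. Also $\|\nabla^kP_\rho d_K\|_2\to0$ as $\rho\downarrow\lambda_*$, uniformly in $t\geq0$, and $g_k$ is bounded below on compact subintervals of $[t_0,\infty)$. We can therefore choose $\rho_K\in(\lambda_*,\lambda_*+1)$ with
\[
\|\nabla^kP_{\rho_K}d_K(t)\|_2\leq2^{-K}g_k(t),\qquad k\leq K,\quad t\geq t_0 .
\]
The series $h=h^0+\sum_{K\geq0}P_{\rho_K}d_K$ converges in $L^2$ at $t=t_0$. Its terms have frequencies in a fixed ball, so it also converges at $t=0$ and defines a heat flow. For each $k$,
\[
h-h^k=\sum_{K\geq k}P_{\rho_K}d_K-\sum_{K<k}(1-P_{\rho_K})d_K .
\]
In the norm $\|\nabla^k\cdot\|_2$ the first sum is $o(g_k)$ by dominated convergence. The second is $O(e^{-\rho t})$ for some $\rho>\lambda_*$, hence $o(g_k)$ by \eqref{bottom} applied to $h^k$. Thus $\|\nabla^k(v-h)\|_2=o(g_k)$ for every $k$. Time derivatives are handled by \eqref{split} and Lemma \ref{time}.
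\end{proof}

\section{Large Time Behavior of the VCHE: Prescribed Decay}

We now start from a heat flow and construct a solution. The frequency splitting is of the same kind as in \eqref{defh}, but it is determined by the given flow and is used in a fixed point argument.

\begin{Theorem}\label{converse}
Let $n\geq2$, $\alpha\geq0$ and $0\neq a\in L^2_\sigma$. There is a solution $v$ of the VCHE, regular on $[0,\infty)$, such that
\[
\lim_{t\to\infty}\frac{\|v(t)-e^{t\Delta}a\|_2}{\|e^{t\Delta}a\|_2}=0 .
\]
If $a\in L^1$, the solution can be chosen with $v(0)\in L^1$.
\end{Theorem}
\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,8/5]$ and to $0$ on $[7/4,\infty)$. For $0<\eta\leq1/2$ multiply $\hat a$ by $\chi((|\xi|^2-\lambda(a))/\eta)$. This preserves integrability of $a$. It changes $e^{t\Delta}a$ by $O(e^{-(\lambda(a)+\eta)t})$, which is $o(\|e^{t\Delta}a\|_2)$ by \eqref{bottom}. The norm of the new field tends to $0$ with $\eta$. We may thus assume that $\hat a$ is supported in a fixed ball $|\xi|\leq R$ and that $\varepsilon=\|a\|_2$ is as small as we wish. In the fixed point argument the constants depend only on $n$ and $R$.

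Let $h=e^{t\Delta}a$, $W(t)=\|h(3t/4)\|_2$ and $\Lambda=-W'/W$. Since $\log W$ is convex, $\Lambda$ is nonincreasing with values in $(0,R^2]$, and
\begin{equation}\label{tangent}
e^{(s-t)\Lambda(s)}W(s)\leq W(t)\qquad\text{for all }s,t\geq0 .
\end{equation}
Put $\chi_s(\xi)=\chi(|\xi|^2/\Lambda(s))$ and define
\[
\widehat{LF}(t)=\int_0^te^{(s-t)|\xi|^2}(1-\chi_s)\hat F(s)\,ds-\int_t^\infty e^{(s-t)|\xi|^2}\chi_s\hat F(s)\,ds .
\]
Let $X$ be the Banach space of real divergence free $w$ with $\hat w\in C([0,\infty);L^1\cap L^2)$ and
\[
\|w\|_X=\sup_{t\geq0}W(t)^{-1}\big(\|\hat w(t)\|_2+(1+t)^{n/4}\|\hat w(t)\|_1\big)<\infty .
\]
The Cauchy-Schwarz inequality gives $\|h\|_X\leq C$.

Let $\|w_1\|_X,\|w_2\|_X\leq1$ and $F=B(w_1,w_2)$. By \eqref{bil} and Young's inequality, $|\hat F(s)|\leq C|\xi|W(s)^2f(s)$, where $\|f(s)\|_q\leq(1+s)^{-n/(2q)}$ for $q=1,2,\infty$. We claim that
\begin{equation}\label{Lest}
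\|\widehat{LF}(t)\|_q\leq C\varepsilon^{1/2}(1+t)^{\frac12-\frac n{2q}}W(t)^{3/2},\qquad q=1,2 .
\end{equation}
In the first integral $\frac{15}{16}|\xi|^2\geq\frac32\Lambda(s)$. By \eqref{tangent},
\[
e^{(s-t)|\xi|^2}W(s)^2\leq e^{-(t-s)|\xi|^2/16}\varepsilon^{1/2}W(t)^{3/2}.
\]
Moreover
\[
\big\||\xi|e^{-(t-s)|\xi|^2/16}f(s)\big\|_q\leq C(t-s)^{-1/2}\min\big\{(t-s)^{-\frac n{2q}},(1+s)^{-\frac n{2q}}\big\},
\]
and the integral of this over $[0,t]$ is at most $C(1+t)^{\frac12-\frac n{2q}}$.

In the second integral $|\xi|^2\leq\frac74\Lambda(s)$. Using $\|f\|_\infty\leq1$, \eqref{tangent} and $\Lambda W^{1/4}=-4(W^{1/4})'$, we bound its $L^q$ norm by
\[
CW(t)^{7/4}\int_t^\infty W(s)^{1/4}\Lambda(s)^{\frac12+\frac n{2q}}ds\leq CW(t)^2\Lambda(t)^{\frac n{2q}-\frac12}.
\]
Since $W(t)\leq\varepsilon e^{-t\Lambda(t)}$ and $\Lambda\leq R^2$, this is bounded by the right side of \eqref{Lest}. The claim follows.

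As $n\geq2$ and $W\leq\varepsilon$, \eqref{Lest} gives $\|LB(w_1,w_2)\|_X\leq C\varepsilon\|w_1\|_X\|w_2\|_X$. For small $\varepsilon$ the contraction principle provides $v\in X$ with $v=h+LB(v,v)$. By \eqref{Lest} and the convexity of $\log\|h\|_2$,
\[
\|v(t)-h(t)\|_2\leq CW(t)^{3/2}\leq C\|h(t)\|_2^{9/8},
\]
which is the desired asymptotic relation.

The function $v$ satisfies Duhamel's formula for \eqref{eq} with data
\begin{equation}\label{data}
\hat v_0=\hat a-\int_0^\infty e^{s|\xi|^2}\chi_s\hat N(s)\,ds .
\end{equation}
This has compact support, so $v_0\in H^k$ for all $k$. By \eqref{bil}, $\|N\|_{H^{k-1}}\leq Cb\|v\|_{H^k}$ for $k\geq0$, and $b$ is bounded. Duhamel's formula on $[\max(t-1,0),t]$ thus upgrades boundedness and continuity in $H^k$ to the same properties in $H^{k+1/2}$. Hence $v$ is regular.

Suppose finally that $a\in L^1$, so that $W(s)\leq Cs^{-n/4}$. After rescaling $\xi$ by $\Lambda(s)^{1/2}$, the multiplier $e^{s|\xi|^2}\chi_s\,\xi_k\PP(\xi)$ becomes $\Lambda^{1/2}$ times the product of
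\[
e^{s\Lambda|\xi|^2}\chi(|\xi|^2)\qquad\text{and}\qquad\xi_k\PP(\xi)\chi(|\xi|^2/2).
\]
The first factor has $H^n$ norm at most $C(1+s\Lambda)^ne^{7s\Lambda/4}$, which bounds the $L^1$ norm of its kernel. The second has an integrable kernel, since it is compactly supported, smooth away from $0$ and homogeneous of positive degree near $0$. By \eqref{bil} and \eqref{data},
\[
\|v_0-a\|_1\leq C\int_0^\infty\Lambda^{1/2}(1+s\Lambda)^ne^{7s\Lambda/4}W^2\,ds .
\]
Taking $t=\min(s,1/\Lambda(s))$ in \eqref{tangent} gives $e^{s\Lambda}W\leq Cs^{-n/4}(1+s\Lambda)^{n/4}$. The integrand is therefore at most $Cs^{-(n+1)/2}$, and it is bounded for $s\leq1$. Thus $v_0\in L^1$.
\end{proof}

\begin{Corollary}\label{laws}
Let $n\geq2$, $\alpha\geq0$, and let $E$ be a positive function of $t$. There is a nonzero regular solution with $\|v(t)\|_2^2\sim E(t)$ if and only if
\[
E(t)\sim\int_0^\infty e^{-\lambda t}\phi(\lambda)\,d\lambda\qquad\text{for some }\phi\in L^1(0,\infty),\ \phi\geq0,\ \phi\neq0 .
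\]
\end{Corollary}
\begin{proof}
By Theorems \ref{main} and \ref{converse}, solutions and heat flows have the same decay laws. In polar coordinates, with $\lambda=2|\xi|^2$, the function $\|e^{t\Delta}a\|_2^2$ takes the stated form. Every $\phi$ arises from a field $\hat a=i\psi(|\xi|)(\xi_2,-\xi_1,0,\dots,0)$ with $\psi$ real.
\end{proof}

For example, the laws $(\log t)^{-\sigma}$, $t^{-\sigma}$, $e^{-t^\beta}$ and $t^{-\sigma}e^{-\lambda t}$ occur in every dimension, for all $\sigma,\lambda>0$ and $0<\beta<1$. Taking $\hat a$ smooth and compactly supported away from $0$ gives exponentially decaying solutions with data in $L^1\cap\bigcap_kH^k$, also in $\R^3$.

On the other hand, no nonzero regular solution satisfies $\|v(t)\|_2^2\sim ce^{-\lambda t}$ with $c>0$. Indeed, $\phi$ would have to vanish on $(0,\lambda)$, and its Laplace transform would then be $o(e^{-\lambda t})$. For the NSE on a bounded domain this is the only law that occurs \cite{FS}.

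\section{Large Time Behavior of the VCHE: Algebraic Decay}

When $\|v\|_2$ decays like a power, Theorem \ref{main} determines the leading term of every derivative, with no upper limit on the exponent. For the NSE, related inequalities between upper limits were obtained in \cite{HLZZ}.

\begin{Theorem}\label{constants}
Let $v$ be a regular solution with $\|v(t)\|_2^2\sim ct^{-\sigma}$, where $c,\sigma>0$. Then for all $m,p\geq0$,
\[
\lim_{t\to\infty}t^{\sigma+m+2p}\|\partial_t^p\nabla^mv(t)\|_2^2=\frac{c\,\Gamma(\sigma+m+2p)}{2^{m+2p}\,\Gamma(\sigma)} .
\]
\end{Theorem}
\begin{proof}
Take $h$ from Corollary \ref{all} and put $F_k=\|\nabla^kh\|_2^2$. Then $F_k'=-2F_{k+1}$ and $F_{k+1}$ is decreasing. Suppose $F_k\sim c_kt^{-\sigma-k}$. Comparing $F_k'(t)$ with the difference quotients over $[(1-\eta)t,t]$ and $[t,(1+\eta)t]$, and then letting $\eta\to0$, gives $F_{k+1}\sim\frac12(\sigma+k)c_kt^{-\sigma-k-1}$. The result follows by induction, because $\|\partial_t^p\nabla^mv\|_2^2\sim F_{m+2p}$.
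\end{proof}

Below the exponent $n/2+1$ the rate can be read from $v_0$. The first part of the next theorem is the analogue for the VCHE of the results in \cite{Wi}, \cite{Sk14}, \cite{BPZ}; compare \cite{AT}. We include its short proof in order to recover \eqref{BSrate} in a stronger form.

\begin{Theorem}\label{wiegner}
Let $v$ be the solution of Theorem \ref{exist} with $v_0\in L^2_\sigma$, and let $0<\sigma<n/2+1$. If one of $\|v(t)\|_2^2$ and $\|e^{t\Delta}v_0\|_2^2$ is $O(t^{-\sigma})$, then so is the other, and $\|v(t)-e^{t\Delta}v_0\|_2^2=o(t^{-\sigma})$. If $v_0\in L^2_\sigma\cap L^1$, then
\[
\lim_{t\to\infty}t^{2p+m+n/2}\|\partial_t^p\nabla^mv(t)\|_2^2=0\qquad\text{for all }m,p\geq0 .
\]
\end{Theorem}
\begin{proof}
In Duhamel's formula use $|\hat N|\leq C|\xi|g^2$ on $[0,t/2]$. On $[t/2,t]$ use $\|N(s)\|_2\leq Cbg_1\leq Cs^{-(n+2)/4}g(s/2)^2$, which follows from Lemmas \ref{weight} and \ref{basic}. For large $t$ this gives
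\[
\|v(t)-e^{t\Delta}v_0\|_2\leq Ct^{-(n+2)/4}\int_0^{t}g^2\,ds .
\]
Put $\kappa=(n+2)/4-\sigma/2>0$ and $Y(t)=\sup_{s\leq t}s^{\sigma/2}g(s)$. Given $\eta>0$, choose $T\geq1$ with $g\leq\eta$ on $[T,\infty)$. For $T\leq s\leq t$ we have $g(s)^2\leq\eta Y(t)s^{-\sigma/2}\leq\eta Y(t)s^{\kappa-1}$. Thus, for large $t$,
\[
t^{\sigma/2}\|v(t)-e^{t\Delta}v_0\|_2\leq C(T)t^{-\kappa}+C\eta Y(t),
\]
with $C$ independent of $\eta$. Taking $\eta$ small shows that $Y$ is bounded under either hypothesis. Letting $t\to\infty$ and then $\eta\to0$ proves the first assertion.

If $v_0\in L^1$, then $\hat v_0$ is continuous, and $\xi\cdot\hat v_0=0$ forces $\hat v_0(0)=0$. Hence $\|e^{t\Delta}v_0\|_2^2=o(t^{-n/2})$, and so $g^2=o(t^{-n/2})$. By Lemma \ref{time} and \eqref{smooth}, $\|\partial_t^p\nabla^mv(t)\|_2\leq Ct^{-p-m/2}g(t/2)$.
\end{proof}

So the rate in \eqref{BSrate} is never attained. The last theorem shows that every faster algebraic rate is attained by integrable data, and that \eqref{mainest} is sharp at every algebraic rate.

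\begin{Theorem}\label{sharp}
Let $n\geq2$, $\alpha\geq0$ and $\sigma>0$. There is a solution, regular on $[0,\infty)$, with $\|v(t)\|_2^2\sim ct^{-\sigma}$ for some $c>0$, and with $v_0\in L^1$ if $\sigma>n/2$, such that every heat flow $h$ satisfies
\[
\liminf_{t\to\infty}t^{\sigma+(n+2)/4}\big(\|\partial_t(v-h)\|_2+\|\nabla^2(v-h)\|_2\big)>0 .
\]
Consequently, for $K\geq2$, the constant $C$ in \eqref{mainest} cannot be replaced by a function tending to zero.
\end{Theorem}
\begin{proof}
Let $A(\xi)=i\xi_1^2|\xi|^{\sigma-n/2-3}(\xi_2,-\xi_1,0,\dots,0)$ and $\hat a=A\chi(|\xi|^2)$. Since $A$ is homogeneous of degree $\sigma-n/2$, we have $a\in L^2_\sigma$, and $a\in L^1$ if $\sigma>n/2$. Let $v$ be given by Theorem \ref{converse}. Then
\[
V_t(x)=t^{n/4+\sigma/2}v(\sqrt t\,x,t)\to U\quad\text{in }L^2,\qquad\hat U=Ae^{-|\xi|^2},
\]
so $\|v\|_2^2\sim\|U\|_2^2\,t^{-\sigma}$.

The rescaling replaces $\alpha$ by $\alpha/\sqrt t$. The corresponding operators $J$ and $\alpha\nabla J$ converge strongly in $L^2$ to the identity and to zero. Hence the rescaled tensor $S(V_t,V_t)$ tends to $U\otimes U$ in $L^1$. Fatou's lemma in the variable $\xi$ gives
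\[
\liminf_{t\to\infty}t^{\sigma+(n+2)/4}\|N(t)\|_2\geq\|\PP\dv(U\otimes U)\|_2 .
\]
If the right side were zero, letting $\xi\to0$ along rays would show that every vector is an eigenvector of $\int U\otimes U$. This matrix would then be scalar. That is impossible, since $\int U_2^2=5\int U_1^2>0$.

Since $N=(\partial_t-\Delta)(v-h)$ for every heat flow $h$, the lower bound follows. For $m+2p=2$, Theorem \ref{constants} shows that the right side of \eqref{mainest} is of order $t^{-\sigma-(n+2)/4}$, which proves the last assertion.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{basic}]
Lemma \ref{weight} with $\omega=|\xi|^k$ and Young's inequality give
\begin{equation}\label{Hk}
(g_k^2)'+g_{k+1}^2\leq C_kb^2g_k^2 .
\end{equation}
By regularity $b$ is bounded, and by \eqref{energy} $\|\nabla u\|_2$ is square integrable in time. For every $R>0$,
\[
g_1^2\leq(1+\alpha^2R^2)^2\|\nabla u\|_2^2+R^{-2}g_2^2 .
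\]
For large $R$, \eqref{Hk} with $k=1$ becomes $(g_1^2)'+\frac12g_2^2\leq C\|\nabla u\|_2^2$. Hence $g_2$ and $g_1$ belong to $L^2(t_0,\infty)$. By induction in \eqref{Hk}, so does $g_k$ for every integer $k\geq1$. If $n\geq3$, then $b\leq C(g_1+g_n)$, so $b\in L^2$.

If $n=2$, Schur's test with the function $|\xi|^{-1}$ gives
\[
\int_0^\infty\|e^{-t|\xi|^2}f\|_1^2\,dt=\iint\frac{|f(\xi)||f(\eta)|}{|\xi|^2+|\eta|^2}\,d\xi\,d\eta\leq\pi^2\|f\|_2^2 .
\]
Duhamel's formula, Minkowski's inequality and $\|N\|_2\leq Cbg_1$ then yield
\[
\|b\|_{L^2(t,t')}\leq Cg(t)+C\|g_1\|_{L^2(t,\infty)}\|b\|_{L^2(t,t')} .
\]
For large $t$ the last term can be absorbed, and $\|b\|_{L^2(t,\infty)}\leq Cg(t)$.

In all dimensions we now have $\int\|N\|_2\,dt\leq C\int bg_1\,dt<\infty$. In the inequality
\[
g(t)\leq\|e^{(t-s)\Delta}v(s)\|_2+\int_s^\infty\|N\|_2\,d\tau
\]
let $t\to\infty$ and then $s\to\infty$, to obtain $g\to0$.

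Gronwall's inequality in \eqref{Hk} gives $g_k(t)^2+\int_s^tg_{k+1}^2\leq Cg_k(s)^2$. Using this for both $k$ and $k+1$,
\[
(t-s)g_{k+1}(t)^2\leq C\int_s^tg_{k+1}^2\,d\tau\leq Cg_k(s)^2 .
\]
Iteration over equal subintervals proves \eqref{smooth} for integer $k$, and interpolation gives the other values. The bounds for $b(t)$ and $g_{(n-2)/2}(t)$ in \eqref{tail} follow from \eqref{smooth} and \eqref{interp}. The bound for $\|b\|_{L^2(t,\infty)}$ follows by integration when $n\geq3$, and was proved above for $n=2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{time}]
There is nothing to prove for $p=0$. For $p\geq1$ we claim that
\[
\partial_t^pv=\Delta^pv+\sum_{q=2}^{p+1}B_{p,q}(v,\dots,v),
\]
where $B_{p,q}$ is a $q$-linear Fourier multiplier whose symbol, at input frequencies $\eta_1,\dots,\eta_q$ with sum $\xi$, is bounded by $C|\xi|(\sum_i|\eta_i|)^{2p-q}$. For $p=1$ this is \eqref{eq}. Differentiating $\Delta^pv$ in time produces $\Delta^{p+1}v+\Delta^pB(v,v)$. Differentiating $B_{p,q}$ replaces one argument either by $\Delta v$, which adds two powers of frequency, or by $B(v,v)$, which adds one power and one argument. The claim follows by induction.

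To estimate $\nabla^mB_{p,q}(v,\dots,v)$ we may by symmetry restrict to the region where $|\eta_1|$ is largest, so that $|\eta_1|\geq|\xi|/q$. There the integrand is at most a constant times
\[
\Big[\,|\xi||\eta_1|^{-q}\prod_{i\geq2}|\eta_i|^{-\frac{n-2}2}\Big]\Big[\,|\eta_1|^{m+2p}|\hat v(\eta_1)|\prod_{i\geq2}|\eta_i|^{\frac{n-2}2}|\hat v(\eta_i)|\Big].
\]
For fixed $\xi$, the integral of the square of the first bracket in $\eta_2,\dots,\eta_q$ is at most
\[
C|\xi|^2\int_0^\infty\max(|\xi|/q,\rho)^{-2q}\rho^{2q-3}\,d\rho=C .
\]
Apply the Cauchy-Schwarz inequality in these variables and then integrate in $\xi$. This gives
\[
\|\nabla^mB_{p,q}(v,\dots,v)\|_2\leq Cg_{m+2p}\,g_{(n-2)/2}^{\,q-1}.
\]
Since $g_{(n-2)/2}$ is bounded, the lemma follows.
\end{proof}

\end{document}
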